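\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry,hyperref}
\hypersetup{colorlinks=true,allcolors=black}

\newcommand{\GW}{\widehat{\mathrm{W}}}
\newcommand{\Et}{\acute{E}t}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qf}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title[Symmetric powers of \'etale algebras]{Symmetric powers of \'etale algebras and exterior powers of the trace form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pajwani and P\'al defined a power structure on the Grothendieck--Witt ring of a field of characteristic $\neq 2$, and proved that it computes the trace forms of the symmetric powers of an \'etale algebra. We give a short elementary proof of their theorem by splitting the terms of a Koszul complex according to multidegree. No results on cohomological or Witt invariants are used.
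\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Overview}

Fix a field $k$ with $\mathrm{char}(k)\neq2$. The papers \cite{PP}, \cite{PRV}, \cite{BM} and \cite{Pa} ask how the motivic Euler characteristic $\chi^{mot}$ behaves on symmetric powers of varieties over $k$. In dimension $0$ this is a question about trace forms, which was answered by Pajwani and P\'al in \cite{PP}. We give a simpler proof of their answer.

\begin{defn}
A \emph{form} is a non degenerate symmetric bilinear form, and $\GW(k)$ is the Grothendieck ring of forms over $k$. We write $\qf{\alpha_1,\dots,\alpha_r}$ for the form $\sum\alpha_ix_iy_i$, and $1$ for $\qf1$. Every form can be diagonalised, so the classes $\qf\alpha$ span $\GW(k)$.

Let $K_0(\Et_k)$ be the Grothendieck ring of finite \'etale $k$-schemes. We identify such a scheme $X=\mathrm{Spec}(A)$ with the Galois set of its geometric points. The \emph{symmetric power} $X^{(n)}=X^n/S_n$ is then the Galois set of monomials of degree $n$ in the elements of $X$. Let $\Tr(X)$ be the \emph{trace form} $(f,g)\mapsto\Tr_{A/k}(fg)$ on $A$. This gives a ring homomorphism $\Tr\colon K_0(\Et_k)\to\GW(k)$, which in characteristic $0$ is the restriction of $\chi^{mot}\colon K_0(\mathrm{Var}_k)\to\GW(k)$.
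\end{defn}

Symmetric powers give $K_0(\Et_k)$ a power structure in the sense of Definition \ref{pstruc}, and they do the same for $K_0(\mathrm{Var}_k)$ in characteristic $0$. The following three theorems are all due to Pajwani and P\'al. The first provides a power structure on the target.

\begin{thm}[Proposition \ref{existence}]
For $\alpha\in k^\times$ put $t_\alpha=\qf2+\qf\alpha-\qf1-\qf{2\alpha}$. Exactly one power structure $a_\bullet$ on $\GW(k)$ satisfies
\[
a_n(\qf\alpha)=\qf{\alpha^n}+\frac{n(n-1)}2\,t_\alpha\qquad\text{for all $\alpha\in k^\times$ and $n\geq0$.}
\]
\end{thm}

The second is the main theorem, and the third will follow from it.

\begin{thm}[Corollary \ref{maincor}]\label{mainthm}
The homomorphism $\Tr\colon K_0(\Et_k)\to\GW(k)$ respects the power structures. In particular $\Tr(X^{(n)})=a_n(\Tr(X))$ for every finite \'etale $k$-scheme $X$ and every $n\geq0$.
\end{thm}

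\begin{thm}[Corollary \ref{uniquecor}]
No other power structure on $\GW(k)$ is respected by $\Tr$, or by $\chi^{mot}$ when $\mathrm{char}(k)=0$.
\end{thm}

The proof of Theorem \ref{mainthm} in \cite{PP} has three stages: a computation for quadratic and biquadratic fields, an induction using an equivariant Euler characteristic, and Serre's splitting principle (Theorem 29.1 of \cite{GMS}, see also \cite{BRW}). The principle says that a Witt-valued invariant of \'etale algebras of a given degree, defined over all extensions of $k$, is zero if it vanishes on direct products of algebras of degree at most $2$. Since only direct products occur, that proof could be cut down to the quadratic case and the splitting principle. The whole passage from degree $2$ to arbitrary degree would then lie inside the principle, whose proof uses generic \'etale algebras over rational function fields, together with residues and specialisation for Witt rings.

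We make this passage directly, in two lemmas. For a form $q$, let $e(q)$ be the alternating sum of its exterior powers. Lemma \ref{vanishing} shows that $e$ vanishes on all trace forms of positive rank other than $2$. Lemma \ref{koszul} writes $\sum_i(-1)^i\Tr(X^{(n-i)})\lambda^i(\Tr(X))$ as a sum over monomials of degree $n$, in which a monomial contributes through the value of $e$ on the trace form of its support. Thus only monomials in two variables matter, and adding up their contributions produces the terms $t_\alpha$. The argument needs only Galois theory, Sylow's theorem and linear algebra. It also gives a closed formula for $a_\bullet$, so no relations in $\GW(k)$ have to be checked to see that $a_\bullet$ is well defined.

The closest later work is that of Brazelton and Spitz \cite{BS}, who prove a counterpart of Theorem \ref{mainthm} for the sets of $n$-element subsets of $X$. The two questions are linked, because a monomial is uniquely the product of a squarefree monomial and a square. We have not examined their proof, and nothing below depends on it. We do not treat varieties of positive dimension, where P\'al \cite{Pa} has proved the compatibility over fields containing $\overline{\mathbb Q}$.

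\subsection{Acknowledgements}
Several ingredients come from earlier work. The identities \eqref{eps}, their relevance to $t_\alpha$, and the surjectivity argument in Corollary \ref{uniquecor} are in \cite{PP}. Lemma \ref{koszul} is modelled on the classical Koszul relation between symmetric and exterior powers of a representation (see \cite{Kn}), and uses the standard multigrading of the Koszul complex. Lemma \ref{odd} is due to Springer, and the proof we include is Scharlau's. Combining it with a Sylow $2$-subgroup is a standard device in the study of trace forms, see for instance \cite{BPS}. The statement of Lemma \ref{vanishing} also follows from the splitting principle, and related computations with quadratic transfers appear in Rost's note \cite{Ro}. Our contribution is the reduction of Theorem \ref{mainthm} to that lemma, together with a direct proof of it.

\section{Power structures and operations on forms}

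This section collects standard material. Throughout, $F$ is a field of characteristic $\neq2$.

\begin{defn}\label{pstruc}
A \emph{power structure} on a commutative ring $R$ is a map
\[
a\colon R\to1+tR[[t]],\qquad a(r)=\sum_{n\geq0}a_n(r)t^n,
\]
with $a(r+r')=a(r)a(r')$, $a_1(r)=r$ and $a(1)=(1-t)^{-1}$. A ring homomorphism $\varphi$ \emph{respects} power structures $a$ on its source and $b$ on its target if $\varphi\circ a_n=b_n\circ\varphi$ for all $n$.
\end{defn}

By Propositions 1 and 2 of \cite{GZLMH}, setting $a(r)=(1-t)^{-r}$ identifies these notions with the finitely determined power structures $(f(t),r)\mapsto f(t)^r$ used in \cite{PP} and the homomorphisms which respect them. Since $a$ and $b$ turn sums into products, it suffices to test the condition on $\varphi$ on a set of additive generators. The power structure on $K_0(\Et_k)$ is $[X]\mapsto\sum_n[X^{(n)}]t^n$.

\begin{defn}
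If $q$ is a form on an $F$-vector space $V$, its \emph{exterior power} $\lambda^i(q)$ is the form on $\bigwedge^iV$ which pairs $v_1\wedge\dots\wedge v_i$ and $w_1\wedge\dots\wedge w_i$ to $\det(q(v_j,w_l))$. Put
\[
\lambda_{-t}(q)=\sum_i(-1)^i\lambda^i(q)t^i,\qquad e(q)=\sum_i(-1)^i\lambda^i(q).
\]
\end{defn}

For $q\cong\qf{\alpha_1,\dots,\alpha_r}$ we have $\lambda_{-t}(q)=\prod_j(1-\qf{\alpha_j}t)$ and $e(q)=\prod_j(1-\qf{\alpha_j})$. Hence both operations turn orthogonal sums into products, and $\lambda_{-t}$ extends to a homomorphism from $\GW(F)$ to $1+t\GW(F)[[t]]$. For a binary form, expanding both sides shows that
\begin{equation}\label{binary}
e(\qf{\alpha_1,\alpha_2})=(\qf{\alpha_1}-1)\cdot\qf{\alpha_1,\alpha_2}.
\end{equation}

\begin{defn}
For a finite separable extension $K/F$, the \emph{transfer} $\tr_{K/F}\colon\GW(K)\to\GW(F)$ is the additive map which composes a form with the field trace.
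\end{defn}

The transfer commutes with multiplication by $\qf c$ for $c\in F^\times$. By transitivity of the trace, it sends the trace form of an \'etale $K$-algebra to the trace form of the same algebra over $F$. We also need the following fact (see Chapter VII of \cite{La}).

\begin{lemma}\label{odd}
If $F'/F$ is separable of odd degree, then $\GW(F)\to\GW(F')$ is injective.
\end{lemma}
\begin{proof}
Let $F'=F(\theta)$ have degree $2m+1$. Define an $F$-linear map $\ell\colon F'\to F$ by $\ell(1)=1$ and $\ell(\theta^i)=0$ for $1\leq i\leq2m$. For the form $\ell(xy)$, the orthogonal complement of $1$ contains the totally isotropic subspace spanned by $\theta,\dots,\theta^m$. So this form is $1+m\mathbb H$, where $\mathbb H=\qf{1,-1}$. Extending scalars to $F'$ and then composing with $\ell$ therefore sends $q\in\GW(F)$ to $q(1+m\mathbb H)=q+m\,\rank(q)\mathbb H$. An element of the kernel has rank $0$, and so it is $0$.
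\end{proof}

\section{A closed formula for the power structure on $\GW(k)$}

In this section we construct $a_\bullet$. Over any field of characteristic $\neq2$, put $\eps=\qf2-1$. The identity $(x+y)^2+(x-y)^2=2x^2+2y^2$ shows that $\qf{1,1}\cong\qf{2,2}$, so
\begin{equation}\label{eps}
2\eps=0\qquad\text{and}\qquad\eps^2=-2\eps=0.
\end{equation}

\begin{defn}\label{closed}
For $q\in\GW(k)$, let
\[
a(q)=\lambda_{-t}(q)^{-1}\cdot\Big(1+\eps\big(\rank(q)-q\big)(t^2+t^4+t^6+\cdots)\Big).
\]
\end{defn}

\begin{propn}\label{existence}
The map $a$ is a power structure on $\GW(k)$, and it is the only one with $a_n(\qf\alpha)=\qf{\alpha^n}+\frac{n(n-1)}2t_\alpha$ for all $\alpha$ and $n$.
\end{propn}
\begin{proof}
Both factors in the definition turn sums into products, the second because $\eps^2=0$. The conditions $a_1(q)=q$ and $a(1)=(1-t)^{-1}$ can be read off from the formula. We have $t_\alpha=\eps(1-\qf\alpha)$, so $2t_\alpha=0$ and $\qf\alpha t_\alpha=-t_\alpha=t_\alpha$. Therefore
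\[
a(\qf\alpha)=\Big(\sum_{n\geq0}\qf{\alpha^n}t^n\Big)\big(1+t_\alpha(t^2+t^4+\cdots)\big)=\sum_{n\geq0}\big(\qf{\alpha^n}+\lfloor n/2\rfloor t_\alpha\big)t^n,
\]
and $\lfloor n/2\rfloor\equiv n(n-1)/2\pmod2$. Uniqueness holds because the $\qf\alpha$ span $\GW(k)$.
\end{proof}

\section{Compatibility for \'etale algebras}

The goal of this section is the following identity, which is Theorem \ref{mainthm} with the denominator in Definition \ref{closed} cleared.

\begin{thm}\label{identity}
Let $X$ be a finite \'etale $k$-scheme and let $q=\Tr(X)$. Then in $\GW(k)[[t]]$,
\[
\lambda_{-t}(q)\cdot\sum_{n\geq0}\Tr(X^{(n)})t^n=1+\eps\big(\rank(q)-q\big)(t^2+t^4+t^6+\cdots).
\]
\end{thm}

We first evaluate $e$ on trace forms, then express the left hand side through these values, and finally add up the terms which survive.

\subsection{Exterior powers of trace forms}

\begin{lemma}\label{vanishing}
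Let $q$ be the trace form of an \'etale $F$-algebra $E$ of degree $s\geq1$. Then $e(q)=\eps q$ if $s=2$, and $e(q)=0$ otherwise.
\end{lemma}
\begin{proof}
If $s=1$ then $q=\qf1$ and $e(q)=0$. If $s=2$ then $q$ represents $\Tr_{E/F}(1)=2$, so \eqref{binary} gives $e(q)=\eps q$.

Let $s\geq3$, and choose a finite Galois extension $M/F$ which splits $E$. The fixed field of a Sylow $2$-subgroup of $\Gal(M/F)$ has odd degree over $F$. Trace forms and $e$ commute with extension of scalars, so by Lemma \ref{odd} we may assume that $\Gal(M/F)$ is a $2$-group. Now $E$ is a product of subfields of $M$, whose degrees are powers of $2$, and $e(q)$ is the product of the values of $e$ on their trace forms. A factor of degree $1$ makes this product zero. So do two factors of degree $2$, since $\eps^2=0$. In every other case some factor has degree at least $4$, so we may assume that $E$ is a subfield of $M$ and that $s\geq4$ is a power of $2$.

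A proper subgroup of a $2$-group lies in a subgroup of index $2$, so $E$ contains a quadratic extension $K=F(\sqrt d)$. The trace form of $E/K$ has rank at least $2$ and represents $\Tr_{E/K}(1)=s/2\neq0$, so it has a diagonalisation $\qf{s/2,\delta,\dots}$. Applying $\tr_{K/F}$ gives
\[
q\cong\qf{s,sd}\perp\beta\perp\cdots,\qquad\text{where }\beta=\tr_{K/F}\qf\delta.
\]
The form $\beta$ is binary, and $\qf d\beta=\tr_{K/F}\qf{d\delta}=\beta$ because $d$ is a square in $K$. Applying \eqref{binary} to $\qf{s,sd}$ and to $\beta$, we see that $e(q)$ is a multiple in $\GW(F)$ of
\[
(\qf s-1)(1+\qf d)\beta=2(\qf s-1)\beta.
\]
As $s$ is a power of $2$, the element $\qf s-1$ is $0$ or $\eps$. So this vanishes by \eqref{eps}.
\end{proof}

\subsection{From monomials to their supports}

Let $X$ and $q$ be as in Theorem \ref{identity}. Choose a finite Galois extension $L/k$ which splits $X$, and put $G=\Gal(L/k)$.

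\begin{defn}
For a monomial $\mu\in X^{(n)}$, let $G_\mu\subseteq G$ be its stabiliser, let $k_\mu=L^{G_\mu}$, and let $\supp(\mu)\subseteq X$ be the set of variables which occur in $\mu$. The $G_\mu$-set $\supp(\mu)$ is a finite \'etale $k_\mu$-scheme. We write $q_\mu$ for its trace form over $k_\mu$.
\end{defn}

We recall Galois descent for forms. Let $V$ be an $L$-vector space with a form $b$ and a semilinear $G$-action such that $b(gv,gw)=g(b(v,w))$. Then $b$ restricts to a form over $k$ on $V^G$, and $V^G\otimes_kL=V$. Consequently $V\mapsto V^G$ commutes with orthogonal sums, tensor products and exterior powers. For a finite $G$-set $Y$, let $L[Y]$ be the space with orthonormal basis $Y$ and action $g(cy)=g(c)g(y)$. Then $L[Y]^G$ is the algebra of equivariant functions $Y\to L$ with the form $\sum_yf(y)f'(y)$, which is $\Tr(Y)$. The same statements hold for $G_\mu$ and $k_\mu$ in place of $G$ and $k$.

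\begin{lemma}\label{koszul}
For every $n\geq0$,
\[
\sum_{i=0}^n(-1)^i\,\Tr(X^{(n-i)})\,\lambda^i(q)=\sum_\mu\tr_{k_\mu/k}\big(e(q_\mu)\big),
\]
where $\mu$ runs over representatives of the $G$-orbits in $X^{(n)}$.
\end{lemma}
\begin{proof}
Fix $i$ and put $V=L[X^{(n-i)}]\otimes_L\bigwedge^iL[X]$, so that $V^G$ has class $\Tr(X^{(n-i)})\lambda^i(q)$. The space $V$ has an orthonormal basis of vectors $\nu\otimes(x_1\wedge\dots\wedge x_i)$, one for each monomial $\nu\in X^{(n-i)}$ and each $i$-element subset $\{x_1,\dots,x_i\}$ of $X$. For $\mu\in X^{(n)}$, let $V_\mu$ be the span of those with $\nu x_1\cdots x_i=\mu$. Then $V$ is the orthogonal sum of the $V_\mu$, and $gV_\mu=V_{g\mu}$.

For a given $\mu$, the set $\{x_1,\dots,x_i\}$ can be any $i$-element subset of $\supp(\mu)$, and it determines $\nu$. Forgetting $\nu$ is therefore a $G_\mu$-equivariant isometry $V_\mu\cong\bigwedge^iL[\supp(\mu)]$. Hence $V_\mu^{G_\mu}\cong\lambda^i(q_\mu)$ as forms over $k_\mu$.

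The map $v\mapsto\sum_{g\in G/G_\mu}gv$ is a $k$-linear bijection from $V_\mu^{G_\mu}$ to the $G$-invariants of $\bigoplus_{g\in G/G_\mu}V_{g\mu}$. Since these summands are orthogonal, the form $b$ on $V$ satisfies
\[
b\Big(\sum_ggv,\sum_ggw\Big)=\sum_gg\big(b(v,w)\big)=\Tr_{k_\mu/k}\big(b(v,w)\big).
\]
Summing over the orbits gives $\Tr(X^{(n-i)})\lambda^i(q)=\sum_\mu\tr_{k_\mu/k}(\lambda^i(q_\mu))$. Now take the alternating sum over $0\leq i\leq n$, noting that $\rank(q_\mu)\leq n$.
\end{proof}

\subsection{Monomials in two variables}

\begin{proof}[Proof of Theorem \ref{identity}]
Both sides have constant term $1$. For $n\geq1$, the coefficient of $t^n$ on the left is the sum in Lemma \ref{koszul}. By Lemma \ref{vanishing} it equals
\[
\eps\sum_\mu\tr_{k_\mu/k}(q_\mu),
\]
where $\mu$ now runs over orbit representatives of the shape $x^iy^j$ with $x\neq y$, $i,j\geq1$ and $i+j=n$. If $i\neq j$ then $G_\mu$ fixes $x$ and $y$, so $q_\mu=2\qf1$ and the term is killed by $\eps$. In particular the coefficient is $0$ when $n$ is odd.

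When $n$ is even we are left with the monomials $(xy)^{n/2}$, which correspond to the unordered pairs $\{x,y\}\subseteq X$. Let $Y$ be the complement of the diagonal in $X\times X$. It maps to the set of unordered pairs, and the first coordinate identifies the fibre over $\{x,y\}$ with $\{x,y\}=\supp(\mu)$ as a $G_\mu$-set. So $Y$ is the disjoint union of the $k_\mu$-schemes $\supp(\mu)$, viewed over $k$. The coefficient is therefore
\[
\eps\,\Tr(Y)=\eps(q^2-q).
\]
Finally, if $q\cong\qf{\alpha_1,\dots,\alpha_r}$ then $q^2=r+2\sum_{i<j}\qf{\alpha_i\alpha_j}$, so $\eps q^2=\eps\,\rank(q)$.
\end{proof}

\begin{cor}\label{maincor}
The homomorphism $\Tr\colon K_0(\Et_k)\to\GW(k)$ respects the power structures given by symmetric powers and by $a_\bullet$.
\end{cor}
\begin{proof}
Dividing Theorem \ref{identity} by $\lambda_{-t}(q)$ gives $\sum_n\Tr(X^{(n)})t^n=a(\Tr(X))$, and the classes $[X]$ generate $K_0(\Et_k)$ additively.
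\end{proof}

\begin{cor}\label{uniquecor}
Let $b_\bullet$ be a power structure on $\GW(k)$ which is respected by $\Tr$, or by $\chi^{mot}$ when $\mathrm{char}(k)=0$. Then $b_\bullet=a_\bullet$.
\end{cor}
\begin{proof}
The second hypothesis implies the first by restriction to $K_0(\Et_k)$. By Corollary \ref{maincor}, the maps $a_n$ and $b_n$ then agree on the image of $\Tr$. For $c\in k^\times$, the \'etale algebra $k[x]/(x^2-c)$ has trace form $\qf{2,2c}$. Taking $c=2\alpha$ and $c=2$ shows that the image contains $\qf{2,\alpha}-\qf{2,1}+\qf1=\qf\alpha$. Hence $\Tr$ is surjective.
\end{proof}

\end{document}
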